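\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Vt}{\tilde V}
\newcommand{\Lt}{\tilde\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Trace}}

\title{A Short Proof of the Central Limit Theorem for\\
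Weakly Interacting Multi-type Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $N$ diffusions divided into $K$ populations is considered. The
particles interact through the $K$ empirical measures, and through a common
factor whose coefficients depend on those measures. Budhiraja and Wu showed that
the fluctuations of square integrable path functionals converge to a Gaussian
field when there is no factor, and to a Gaussian mixture when there is one. We
give a single short proof of both results under the original hypotheses. Each
fluctuation is shown to be close in probability to a normalized sum of
conditionally independent functions of the initial positions and the driving
Brownian motions, so that the classical central limit theorem applies. The tools
are Taylor's formula, Gaussian integration by parts and a relative entropy bound.
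The proof uses no limit theorem for symmetric statistics, no multiple Wiener
integrals and no asymptotics of likelihood ratios. The limit theorem for
multi-type statistics follows as a consequence.

\medskip\noindent
{\bf AMS subject classifications:} 60F05; 60K35; 60H30.

\noindent
{\bf Keywords:} Weakly interacting diffusions, multi-type populations, common
factor, central limit theorem, relative entropy, Gaussian integration by parts.
\end{abstract}

\section{Introduction}

Let $Z^1,\dots,Z^N$ be the trajectories of $N$ particles in $\R^d$, each of which
carries one of $K$ types. Every particle has its own Brownian motion. Its drift
depends on its type, its position, the empirical measures of the $K$ populations,
and a further diffusion, the common factor, which in turn responds to the
empirical measures. For a functional $\phi$ on path space, the object of interest
is the fluctuation of the average of $\phi(Z^i)$ over one population about its
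large $N$ limit.

For one type and no factor this question is classical.
Tanaka~\cite{Tanaka} treated differentiable $\phi$. Sznitman~\cite{Sznitman} and
Shiga and Tanaka~\cite{ShigaTanaka} removed the differentiability by passing to
independent particles with Girsanov's theorem. They computed the limit law of the
likelihood ratio from the theory of degenerate symmetric
statistics~\cite{DynkinMandelbaum}. Budhiraja, Kira and Saha~\cite{BKS} carried
this method over to a common factor, and Budhiraja and Wu~\cite{BW} to several
types, with or without a factor. A different line of work studies time marginals
as distribution-valued processes, which requires regular test functions; see
\cite{FernandezMeleard,KurtzXiong,WZZ} and, recently,
\cite{Autran,ShkolnikovYeung}. We know of no proof of the results of~\cite{BW} in
their full generality other than the original one.

The purpose of this paper is to give a much shorter proof.
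Theorem~\ref{thm:clt} below contains both main results of~\cite{BW}, namely
Theorems~3.1 and~4.2 there (we use the numbering of the arXiv version). It also
identifies the fluctuations, up to an error that vanishes in probability, as
explicit functions of the driving noise. Theorem~\ref{thm:stat} recovers the
remaining fluctuation theorem of~\cite{BW}, Theorem~3.3, on statistics that
involve one particle of each type.

The idea is as follows. Call $V^i=(Z^i_0,W^i)$ the \emph{input} of particle $i$.
The path $Z^i$ solves the \emph{limiting} equation exactly, provided that $V^i$
is replaced by an input $\Vt^i$ in which $W^i$ has acquired a drift of size
$N^{-1/2}$. Write $\Lambda_N(\psi)$ and $\Lt_N(\psi)$ for the normalized sums of
a centered function $\psi$ over the $V^i$ and over the $\Vt^i$. The fluctuations
are of the form $\Lt_N(\Phi)$, whereas $\Lambda_N(\psi)$ is a sum of independent
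terms. We prove that
\begin{equation}\label{eq:idea}
 \Lt_N(\psi)-\Lambda_N(\psi)=\Lt_N(A\psi)+o_{\Pb}(1)
\end{equation}
for a Volterra operator $A$, and then take $\psi=(I-A)^{-1}\Phi$. For smooth
$\psi$, \eqref{eq:idea} is a first order Taylor expansion followed by an
integration by parts. It extends to all of $L^2$ because the $\Vt^i$ are
independent under a second measure, with respect to which $\Pb$ has bounded
relative entropy. The likelihood ratio is used only in this entropy bound. We
therefore do not need the steps that make up most of~\cite{BW}: the extension of
the Dynkin--Mandelbaum theorem to unequal populations, the expansion of the two
terms of the log-likelihood, the exponential moments of double Wiener integrals,
and the construction of such integrals with a random parameter.

Several ingredients are borrowed. The change of measure comes from
\cite{Sznitman,ShigaTanaka}, and the linearization of the factor
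(Lemma~\ref{lem:lin}) is that of~\cite{BKS,BW}. Deducing fluctuations of the
particles from those of their inputs is the idea of Tanaka~\cite{Tanaka},
developed in~\cite{CDFM,Chaintron}. That approach differentiates the solution map
and the observable. Here neither is differentiated: the only smooth functions are
auxiliary test functions of the input. The entropy estimate follows the scheme of
Jabin and Wang~\cite{JabinWang}; see \cite{Lacker,Jabir} for path space versions
and \cite{WZZ} for its use in fluctuation problems. The transfer of negligible
terms between two measures is Le Cam's contiguity, and the double sum in
Section~\ref{sec:compare} is handled by H\'ajek's projection; see
\cite[Chapters 6 and 11]{vdV}. Our contribution is to combine these through
\eqref{eq:idea}.

Section~\ref{sec:model} gives the model and the conditions.
Section~\ref{sec:fluct} defines $A$ and states the results, which are proved in
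Section~\ref{sec:proofs}. The Appendix contains a Gaussian computation that is
needed only for Theorem~\ref{thm:stat}.

Throughout, time runs over a fixed interval $[0,T]$ and
$\cC_d=C([0,T];\R^d)$. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for
Hilbert space and operator norms, and $\langle g,\nu\rangle=\int g\,d\nu$. The
space $\mathcal P(\R^d)$ of probability measures carries the bounded-Lipschitz
metric. The constants $C$ and $c$ are positive, may change from line to line, and
do not depend on $N$, on $t$ or on the particle index.

\section{Model}\label{sec:model}

Partition $\{1,\dots,N\}$ into sets $\bN_1,\dots,\bN_K$ of sizes
$N_\alpha\ge1$, with $N_\alpha/N\to\lambda_\alpha>0$. On a filtered space
$(\Omega,\cF_T,\{\cF_t\},\Pb)$ satisfying the usual conditions, let
$W^1,W^2,\dots$ and $\bar W$ be independent $\{\cF_t\}$-Brownian motions, of
dimensions $d$ and $m$ respectively. Put $\bar W^0_t=t$, so that the drift of the
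factor can be written together with its noise terms. The initial values $U_0$ and
$Z_0^1,\dots,Z_0^N$ are independent and $\cF_0$-measurable, and $Z^i_0$ has law
$\mu_0^\alpha$ for $i\in\bN_\alpha$. The particles $Z^i=Z^{i,N}$ and the
$\R^m$-valued factor $U^N$, started at $U_0$, solve
\begin{equation}\label{eq:particles}
\begin{gathered}
 dZ^i_t=\big[f_\alpha(t,Z^i_t)+b_\alpha(Z^i_t,R^N_t)\big]dt+dW^i_t
 \quad(i\in\bN_\alpha),\qquad
 dU^N_t=\sum_{l=0}^m\sigma_l(R^N_t)\,d\bar W^l_t,\\
 R^N_t=(U^N_t,\mu^{1,N}_t,\dots,\mu^{K,N}_t),\qquad
 \mu^{\gamma,N}_t=\frac1{N_\gamma}\sum_{j\in\bN_\gamma}\delta_{Z^j_t}.
\end{gathered}
\end{equation}

Let $\bar V=(U_0,\bar W)$ have law $\bar P$, and let $\cG=\sigma(\bar V)$. The
limiting system is
\begin{equation}\label{eq:limit}
\begin{gathered}
 dX^\alpha_t=\big[f_\alpha(t,X^\alpha_t)+b_\alpha(X^\alpha_t,R_t)\big]dt+dW_t,
 \qquad dY_t=\sum_{l=0}^m\sigma_l(R_t)\,d\bar W^l_t,\\
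 R_t=(Y_t,\mu^1_t,\dots,\mu^K_t),\qquad
 \mu^\alpha_t=\operatorname{Law}(X^\alpha_t\mid\cG).
\end{gathered}
\end{equation}
Here $Y_0=U_0$, the process $R$ is continuous and adapted to the augmented
filtration of $\bar V$, and $X_0^\alpha\sim\mu_0^\alpha$, the Brownian motion $W$
and $\bar V$ are independent. (In~\cite{BW}, $\mu^\alpha_t$ is first introduced
as a limit of empirical measures and then identified with this conditional law.)
We write $r=(y,\nu)$ and $r'=(y',\nu')$ for points of
$\R^m\times\mathcal P(\R^d)^K$.

\begin{condition}\label{cond:1}
(a) Each $f_\alpha$ is measurable, locally Lipschitz in $x$ uniformly in $t$, and
satisfies $x\cdot f_\alpha(t,x)\le C(1+|x|^2)$.
(b) The functions $b_\alpha$ and $\sigma_l$ are bounded and Lipschitz.
\end{condition}

In the next condition, $\sigma_l$ and its coefficients $\sigma_{l,(1)}$,
$\sigma_{l,(2),\gamma}$ are regarded as functions that are constant in $x$.

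\begin{condition}\label{cond:2}
For each $g\in\{b_1,\dots,b_K,\sigma_0,\dots,\sigma_m\}$ there are bounded
measurable functions $g_{(1)}$ and $g_{(2),\gamma}$ such that
\begin{gather}
 g(x,r')-g(x,r)=g_{(1)}(x,r)(y'-y)
 +\sum_{\gamma}\langle g_{(2),\gamma}(x,r,\cdot),\nu'_\gamma-\nu_\gamma\rangle
 +\theta_g(x,r,r'),\label{eq:expand}\\
 |\theta_g(x,r,r')|\le C\big(|y'-y|^2+\eps(x,r,r')^2\big).\label{eq:theta}
\end{gather}
Here $\eps(x,r,r')=\sum_\gamma\sum_{q\in\mathcal J}
|\langle q(x,r,\cdot),\nu'_\gamma-\nu_\gamma\rangle|$ for some finite set
$\mathcal J$ of bounded measurable real functions.
\end{condition}

We may and do enlarge $\mathcal J$ to contain the coordinates of every
$g_{(2),\gamma}$. Then
\begin{equation}\label{eq:first}
 |g(x,r')-g(x,r)|\le C\big(|y'-y|+\eps(x,r,r')\big).
\end{equation}
This follows from \eqref{eq:expand}--\eqref{eq:theta} when $|y'-y|+\eps\le1$, and
from the boundedness of $g$ otherwise.

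Both models of~\cite{BW} are special cases.
\begin{itemize}
\item[(I)] \emph{No common factor} (Condition~2.1 of~\cite{BW}). Take $m=0$ and
$b_\alpha(x,\nu)=\sum_\gamma\langle b_{\alpha\gamma}(x,\cdot),\nu_\gamma\rangle$
with $b_{\alpha\gamma}$ bounded and Lipschitz. Then $\cG$ is trivial, and
\eqref{eq:expand} holds with $b_{\alpha,(2),\gamma}=b_{\alpha\gamma}$ and no
remainder.
\item[(II)] \emph{Common factor} (Conditions~4.1, 6.1 and~6.2 of~\cite{BW}). Take
$f_\alpha=0$, let $\sigma_0$ be the drift of the factor, and let
$\sigma_1,\dots,\sigma_m$ be the columns of its diffusion matrix.
\end{itemize}
As in~\cite{BW}, the limit theorems are statements about solutions of
\eqref{eq:particles} and \eqref{eq:limit}, and we fix such solutions. Their
uniqueness plays no role below, and no moments of the initial laws are needed.
Conditions~\ref{cond:1} and~\ref{cond:2} are in force from now on.

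\section{Fluctuations for the multi-type system}\label{sec:fluct}

\subsection{Canonical processes}

Let $\Sb=\R^d\times\cC_d$ be the space of inputs $v=(x_0,w)$, and let
$\eta_\alpha$ be the product of $\mu^\alpha_0$ and Wiener measure. For
$i\in\bN_\alpha$, the input $V^i=(Z^i_0,W^i)$ has law $\eta_\alpha$. For $g$ as
in Condition~\ref{cond:2} put
\[
 g^c_{\gamma}(x,r,x')=g_{(2),\gamma}(x,r,x')
 -\langle g_{(2),\gamma}(x,r,\cdot),\nu_\gamma\rangle .
\]
Recall that $R$ is a function of $\bar V$. On the canonical space of
$(\bar V,v)$, with the measure $\bar P\otimes\eta_\alpha$, consider the equations
\begin{align}
 X^\alpha_t&=x_0+\int_0^t\big[f_\alpha(s,X^\alpha_s)
   +b_\alpha(X^\alpha_s,R_s)\big]ds+w_t,\label{eq:X}\\
 S^\alpha_t&=\sum_{l=0}^m\int_0^t\big[\sigma_{l,(1)}(R_s)S^\alpha_s
   +\sigma^c_{l,\alpha}(R_s,X^\alpha_s)\big]d\bar W^l_s.\label{eq:S}
\end{align}
The first is a standard equation with locally Lipschitz drift, which does not
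explode by Condition~\ref{cond:1}. The second is linear with bounded
coefficients. So both have pathwise unique solutions, and these are progressively
measurable functions of $(\bar V,v)$. We write them as $X^\alpha(v)$ and
$S^\alpha(v)$. \emph{Dependence on $\bar V$ is suppressed from here on}, and
``a.s.'' refers to $\bar V$ when no other randomness is present.

Under $\eta_\alpha$, the law of $X^\alpha_t$ is $\mu^\alpha_t$. Moreover,
\begin{equation}\label{eq:Sfacts}
 \sup_{t\le T}\E\int|S^\alpha_t|^2\,d\eta_\alpha<\infty,\qquad
 \int S^\alpha_t\,d\eta_\alpha=0\quad\text{a.s.}
\end{equation}
The bound follows from Gronwall's lemma. For the identity, integrate
\eqref{eq:S} over $v$ by the stochastic Fubini theorem. The terms
$\sigma^c_{l,\alpha}$ drop out, so $\int S^\alpha_t\,d\eta_\alpha$ solves a
homogeneous linear equation started at $0$.

\subsection{Some random integral operators}

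The first order effect of a type $\gamma$ particle with input $v'$ on the drift
of a type $\alpha$ particle with input $v$ is
\begin{equation}\label{eq:F}
 F^{\alpha\gamma}_t(v,v')
 =b^c_{\alpha,\gamma}\big(X^\alpha_t(v),R_t,X^\gamma_t(v')\big)
 +b_{\alpha,(1)}\big(X^\alpha_t(v),R_t\big)S^\gamma_t(v').
\end{equation}
It depends on $v$ and $v'$ only up to time $t$, and by \eqref{eq:Sfacts},
\begin{equation}\label{eq:Ffacts}
 |F^{\alpha\gamma}_t(v,v')|\le C\big(1+|S^\gamma_t(v')|\big),\qquad
 \int F^{\alpha\gamma}_t(v,v')\,\eta_\gamma(dv')=0.
\end{equation}
Let $\cH_\alpha$ be the space of mean zero functions in $L^2(\eta_\alpha)$, and
let $\cH=\cH_1\oplus\dots\oplus\cH_K$. This Hilbert space is not random. With the
It\^o integral taken under $\eta_\alpha(dv)$, define
\begin{equation}\label{eq:A}
 h^{\alpha\gamma}(v,v')=\sqrt{\frac{\lambda_\alpha}{\lambda_\gamma}}
 \int_0^TF^{\alpha\gamma}_t(v,v')\cdot dw_t,\qquad
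 (Au)_\gamma(v')=\sum_\alpha\int u_\alpha(v)h^{\alpha\gamma}(v,v')\,\eta_\alpha(dv).
\end{equation}
The kernel $h^{\alpha\gamma}$ has mean zero in $v$ because it is an It\^o
integral, and in $v'$ by \eqref{eq:Ffacts}. The following lemma is proved in
Section~\ref{sec:volterra}.

\begin{lemma}\label{lem:volterra}
Almost surely, $A$ is a Hilbert--Schmidt operator on $\cH$ and
$\sum_n\|A^n\|<\infty$. In particular $(I-A)^{-1}=\sum_{n\ge0}A^n$ exists, and it
is $\cG$-measurable.
\end{lemma}

\begin{remark}\label{rem:same}
This is the operator of~\cite{BW} in other coordinates. The injective map
$v\mapsto(w,X^\alpha(v))$ carries $\eta_\alpha$ to the measure called
$\nu_\alpha$ or $\rho_\alpha$ there. Their process $\boldsymbol s_{\gamma,t}$ is
the solution of \eqref{eq:S}, written out by variation of constants. Finally,
they work in $L^2(\hat\eta)$ with
$\hat\eta=\eta_1\otimes\dots\otimes\eta_K$, in which $\cH$ sits isometrically
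through $u\mapsto\sum_\alpha u_\alpha(v_\alpha)$, and they use the kernel
$\sum_{\alpha,\gamma}h^{\alpha\gamma}(v_\alpha,v'_\gamma)$. Since each
$h^{\alpha\gamma}$ is centered in both variables, their operator equals $A$ on
$\cH$ and vanishes on $\cH^\perp$.
\end{remark}

\subsection{Central limit theorem}

Let $\mathcal A_\alpha$ be the set of Borel maps $\phi:\cC_d\to\R$ with
$\phi(X^\alpha)\in L^2(\eta_\alpha)$ a.s. For $\phi\in\mathcal A_\alpha$ put
\[
 m^\alpha_\phi=\int\phi(X^\alpha)\,d\eta_\alpha,\qquad
 \Phi^\alpha_\phi=\phi(X^\alpha)-m^\alpha_\phi\in\cH_\alpha\subset\cH,\qquad
 \cV^N_\alpha(\phi)=\frac1{\sqrt{N_\alpha}}\sum_{i\in\bN_\alpha}
 \big(\phi(Z^i)-m^\alpha_\phi\big).
\]
For a $\cG$-measurable random element $u$ of $\cH$, represented by jointly
measurable functions of $(\bar V,v)$, put
\begin{equation}\label{eq:Lambda}
 \Lambda_N(u)=\sum_\alpha\frac1{\sqrt{N_\alpha}}\sum_{i\in\bN_\alpha}u_\alpha(V^i).
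\end{equation}

\begin{theorem}\label{thm:clt}
(a) For $\phi\in\mathcal A_\alpha$, as $N\to\infty$,
\[
 \cV^N_\alpha(\phi)-\Lambda_N\big((I-A)^{-1}\Phi^\alpha_\phi\big)\to0
 \quad\text{in probability.}
\]
(b) For any types $\alpha_1,\dots,\alpha_n$ and any
$\phi_a\in\mathcal A_{\alpha_a}$, the law of
$(\cV^N_{\alpha_a}(\phi_a))_{a\le n}$ converges weakly to the Gaussian mixture
$\int\mathcal N(0,\Sigma)\,d\bar P$, where
\[
 \Sigma_{ab}=\big\langle(I-A)^{-1}\Phi^{\alpha_a}_{\phi_a},\,
 (I-A)^{-1}\Phi^{\alpha_b}_{\phi_b}\big\rangle_{\cH}.
\]
\end{theorem}

By Remark~\ref{rem:same}, part (b) for model (II) gives Theorem~4.2
of~\cite{BW}. For model (I) the matrix $\Sigma$ is deterministic, and part (b) is
Theorem~3.1 of~\cite{BW}. The proof occupies
Sections~\ref{sec:girsanov}--\ref{sec:complete}.

\subsection{Multi-type statistics}

In this subsection there is no factor, and $A$ is extended by zero to
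$L^2(\hat\eta)$. Let $I_k$ be the multiple Wiener integrals over
$L^2(\hat\eta)$, defined on a space $(\tilde\Omega,\tilde\Pb)$ and normalized so
that $\tilde\E\,I_k(g)^2=k!\,\|g\|^2$ for symmetric $g$. Identifying a
Hilbert--Schmidt operator with its kernel, put
\begin{equation}\label{eq:J}
 J=\tfrac12\big[I_2(A+A^*-AA^*)-\Tr(AA^*)\big].
\end{equation}
Let $\phi:\cC_d^K\to\R$ be a Borel map such that
$\Phi(v_1,\dots,v_K)=\phi(X^1(v_1),\dots,X^K(v_K))$ belongs to $L^2(\hat\eta)$
and has mean zero in each variable. For $v^1,\dots,v^K\in\Sb^K$, and with $\pi$
running over the permutations of $\{1,\dots,K\}$, set
\begin{gather*}
 \Phi^{sym}(v^1,\dots,v^K)=\frac1{K!}\sum_\pi
 \Phi\big(v_1^{\pi(1)},\dots,v_K^{\pi(K)}\big),\\
 \xi^N(\phi)=\frac1{\sqrt{N_1\cdots N_K}}\sum_{i_1\in\bN_1}\dots\sum_{i_K\in\bN_K}
 \phi(Z^{i_1},\dots,Z^{i_K}).
\end{gather*}

\begin{theorem}\label{thm:stat}
The measure $\tilde\Q=e^J\tilde\Pb$ is a probability measure, and the law of
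$\xi^N(\phi)$ converges weakly to the law of $I_K(\Phi^{sym})$ under $\tilde\Q$.
\end{theorem}

This is proved in Section~\ref{sec:stat}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:volterra}}\label{sec:volterra}

Let $\kappa(t)=\sum_{\alpha,\gamma}\frac{\lambda_\alpha}{\lambda_\gamma}
\iint|F^{\alpha\gamma}_t|^2\,d\eta_\alpha\,d\eta_\gamma$. By \eqref{eq:Sfacts}
and \eqref{eq:Ffacts}, $\int_0^T\kappa(t)\,dt<\infty$ a.s. By It\^o's isometry,
this integral is the squared Hilbert--Schmidt norm of $A$. The adjoint of $A$ is
\[
 (A^*u)_\alpha(v)=\int_0^T\Big[\sum_\gamma\sqrt{\frac{\lambda_\alpha}{\lambda_\gamma}}
 \int F^{\alpha\gamma}_s(v,v')\,u_\gamma(v')\,\eta_\gamma(dv')\Big]\cdot dw_s .
\]
Let $\Pi_t$ be the projection on $\cH$ that conditions each component on the
input up to time $t$. Since $F^{\alpha\gamma}_s$ depends on $v'$ only up to time
$s$, we may replace $u$ by $\Pi_su$ inside the bracket. It\^o's isometry and the
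Cauchy--Schwarz inequality then give
\[
 \|\Pi_tA^*u\|^2\le\int_0^t\kappa(s)\,\|\Pi_su\|^2\,ds .
\]
Iterating and taking $t=T$, we get
$\|A^n\|^2=\|(A^*)^n\|^2\le\frac1{n!}\big(\int_0^T\kappa(t)\,dt\big)^n$.
The operator $A$ is a measurable function of $\bar V$ by construction, and hence
so is the sum of its Neumann series. \qed

\subsection{Girsanov's change of measure}\label{sec:girsanov}

For $i\in\bN_\alpha$ define
\[
 \Delta^i_t=b_\alpha(Z^i_t,R^N_t)-b_\alpha(Z^i_t,R_t),\qquad
 \tilde W^i_t=W^i_t+\int_0^t\Delta^i_s\,ds,\qquad \Vt^i=(Z^i_0,\tilde W^i).
\]
The processes $\Delta^i$ are bounded and adapted. Therefore
\[
 M_t=\exp\Big(-\sum_i\int_0^t\Delta^i_s\cdot dW^i_s
 -\frac12\sum_i\int_0^t|\Delta^i_s|^2\,ds\Big)
\]
is a martingale, and $\Q^N=M_T\,\Pb$ is a probability measure equivalent to
$\Pb$. We denote its expectation by $\E^N$. By Girsanov's theorem,
$(\tilde W^1,\dots,\tilde W^N,\bar W)$ is an $\{\cF_t\}$-Brownian motion under
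$\Q^N$, and $\Q^N=\Pb$ on $\cF_0$. Thus
\begin{equation}\label{eq:samelaw}
 (\bar V,\Vt^1,\dots,\Vt^N)\text{ has the same law under }\Q^N\text{ as }
 (\bar V,V^1,\dots,V^N)\text{ under }\Pb .
\end{equation}
By the definition of $\Delta^i$, the path $Z^i$ solves \eqref{eq:X} with input
$\Vt^i$, so $Z^i=X^\alpha(\Vt^i)$ a.s. Hence, if $\Lt_N$ is defined by
\eqref{eq:Lambda} with $\Vt^i$ in place of $V^i$, then
\begin{equation}\label{eq:VisL}
 \cV^N_\alpha(\phi)=\Lt_N(\Phi^\alpha_\phi).
\end{equation}

Put $D_t=U^N_t-Y_t$ and $\eps^i_t=\eps(Z^i_t,R_t,R^N_t)$ for $0\le i\le N$. The
convention $Z^0\equiv0$ lets the index $0$ stand for the factor.

\begin{lemma}\label{lem:entropy}
(a) $\E^N\big[(\eps^i_t)^4+|D_t|^4\big]\le CN^{-2}$ for $0\le i\le N$, and
$\E^N|\Delta^i_t|^2\le CN^{-1}$ for $1\le i\le N$.

(b) For every $B\in\cF_T$ and $a>0$ we have
$\Pb(B)\le\big(C+e^a\,\Q^N(B)\big)/a$. Consequently, for each $\delta>0$ there is
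$\delta'>0$, independent of $N$, such that $\Q^N(B)<\delta'$ implies
$\Pb(B)<\delta$.
\end{lemma}

\begin{proof}
Under $\Q^N$, given $\cG$ and $Z^i$, the variables $Z^j_t$ with
$j\in\bN_\gamma\setminus\{i\}$ are independent with law $\mu^\gamma_t$. The term
$j=i$ contributes at most $C/N$ to $\eps^i_t$. Hoeffding's inequality for sums of
bounded independent variables gives $\Q^N(\sqrt N\eps^i_t>z)\le Ce^{-z^2/C}$ for
$z>0$. So there is $c>0$ with
\begin{equation}\label{eq:hoeffding}
 \E^N\exp\big(cN(\eps^i_t)^2\big)\le2 .
\end{equation}
By \eqref{eq:first}, we have $|\Delta^i_t|\le C(|D_t|+\eps^i_t)$ and
$|\sigma_l(R^N_t)-\sigma_l(R_t)|\le C(|D_t|+\eps^0_t)$. As $\bar W$ is a Brownian
motion under both measures, the Burkholder--Davis--Gundy and Gronwall
inequalities yield
\begin{equation}\label{eq:D}
 \E^N|D_t|^4\le C\int_0^t\E^N(\eps^0_s)^4\,ds,\qquad
 \E|D_t|^2\le C\int_0^t\E(\eps^0_s)^2\,ds .
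\end{equation}
Part (a) follows from \eqref{eq:hoeffding} and the first bound in \eqref{eq:D}.

For (b), consider the relative entropy
\[
 H(t)=-\E\log M_t=\frac12\sum_i\int_0^t\E|\Delta^i_s|^2\,ds,
\]
which is finite and nondecreasing. For a bounded $\cF_t$-measurable $\zeta$,
Jensen's inequality gives $\E\log(e^\zeta M_t)\le\log\E(e^\zeta M_t)$, that is,
\begin{equation}\label{eq:jensen}
 \E\zeta\le H(t)+\log\E^Ne^\zeta .
\end{equation}
Taking $\zeta=cN(\eps^i_t)^2$ and using \eqref{eq:hoeffding}, we get
$N\,\E(\eps^i_t)^2\le C(1+H(t))$. By \eqref{eq:D}, the same bound holds for
$N\,\E|D_t|^2$, and therefore for $N\,\E|\Delta^i_t|^2$. Thus
$H(t)\le C\int_0^t(1+H(s))\,ds$, and $H(T)\le C$ by Gronwall's lemma. Now
\eqref{eq:jensen} with $\zeta=a\mathbf 1_B$ gives
$a\,\Pb(B)\le C+\log(1+e^a\Q^N(B))\le C+e^a\Q^N(B)$. For the last assertion,
choose $a$ large and then $\delta'=e^{-a}$.
\end{proof}

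\subsection{Studying $\Delta^i$}

\begin{lemma}\label{lem:lin}
For $i\in\bN_\alpha$,
\[
 \Delta^i_t=\sum_\gamma\frac1{N_\gamma}\sum_{j\in\bN_\gamma}
 F^{\alpha\gamma}_t(\Vt^i,\Vt^j)+\rho^i_t,
 \qquad\text{where }\ \E^N|\rho^i_t|^2\le CN^{-2}.
\]
\end{lemma}

\begin{proof}
Work under $\Q^N$. By \eqref{eq:samelaw}, for $j\in\bN_\gamma$ the process
$S^\gamma(\Vt^j)$ solves \eqref{eq:S} with $Z^j$ in place of $X^\gamma$. Let
$\rho_t=D_t-\sum_\gamma N_\gamma^{-1}\sum_{j\in\bN_\gamma}S^\gamma_t(\Vt^j)$.
Note that
\[
 \frac1{N_\gamma}\sum_{j\in\bN_\gamma}g^c_\gamma(x,R_t,Z^j_t)
 =\langle g_{(2),\gamma}(x,R_t,\cdot),\mu^{\gamma,N}_t-\mu^\gamma_t\rangle .
\]
So \eqref{eq:expand}, applied to $\sigma_l$ and to $b_\alpha$, gives
\begin{align*}
 \rho_t&=\sum_{l=0}^m\int_0^t\big[\sigma_{l,(1)}(R_s)\rho_s
 +\theta_{\sigma_l}(0,R_s,R^N_s)\big]d\bar W^l_s,\\
 \rho^i_t&=b_{\alpha,(1)}(Z^i_t,R_t)\rho_t+\theta_{b_\alpha}(Z^i_t,R_t,R^N_t).
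\end{align*}
By \eqref{eq:theta} and Lemma~\ref{lem:entropy}(a), every $\theta$ term has
second moment at most $CN^{-2}$. Gronwall's lemma gives the same bound for
$\rho_t$, and hence for $\rho^i_t$.
\end{proof}

\subsection{Comparing $\Lt_N$ with $\Lambda_N$}\label{sec:compare}

We now prove \eqref{eq:idea}.

\begin{proposition}\label{prop:key}
For every $\cG$-measurable random element $\psi$ of $\cH$,
\[
 \cR_N(\psi):=\Lt_N\big((I-A)\psi\big)-\Lambda_N(\psi)\to0
 \quad\text{in $\Pb$-probability.}
\]
\end{proposition}

\begin{proof}
\emph{Step 1: smooth $\psi$.} Let $\psi\in\cH_\alpha$ be nonrandom and of the
form $\psi(v)=g(x_0,w_{t_1},\dots,w_{t_n})$, where $g$ is $C^2$ and is bounded
together with its first two derivatives. Put
\[
 \psi'_t(v)=\sum_{a:\,t_a\ge t}\nabla_ag(x_0,w_{t_1},\dots,w_{t_n}),
\]
where $\nabla_a$ is the gradient in the argument $w_{t_a}$. The Gaussian
integration by parts formula \cite[Section~1.3]{Nualart} states that, for every
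adapted $\R^d$-valued $z\in L^2(dt\otimes\eta_\alpha)$,
\begin{equation}\label{eq:ibp}
 \int\psi\,\Big(\int_0^Tz_t\cdot dw_t\Big)\,d\eta_\alpha
 =\int\Big(\int_0^T\psi'_t\cdot z_t\,dt\Big)\,d\eta_\alpha .
\end{equation}
(If $z$ is a bounded function of the input up to time $s$ multiplied by
$\mathbf 1_{(s,s']}$, condition on that past and differentiate the
Cameron--Martin formula. Both sides are linear and continuous in $z$.) Define
\[
 \Gamma^\gamma(v,v')=\int_0^T\psi'_t(v)\cdot F^{\alpha\gamma}_t(v,v')\,dt,\qquad
 \bar\Gamma^\gamma(v')=\int\Gamma^\gamma(v,v')\,\eta_\alpha(dv).
\]
By \eqref{eq:ibp} and \eqref{eq:A},
\begin{equation}\label{eq:GammaA}
 \bar\Gamma^\gamma=\sqrt{\lambda_\gamma/\lambda_\alpha}\;(A\psi)_\gamma .
\end{equation}

Taylor's formula at $\Vt^i$ gives
\[
 \Big|\psi(\Vt^i)-\psi(V^i)-\int_0^T\psi'_t(\Vt^i)\cdot\Delta^i_t\,dt\Big|
 \le C\int_0^T|\Delta^i_t|^2\,dt .
\]
Insert the expansion of Lemma~\ref{lem:lin} on the left. The right side and the
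contribution of $\rho^i$ are both $O(1/N)$ in $L^1(\Q^N)$. Summing over
$i\in\bN_\alpha$, we obtain, in $L^1(\Q^N)$,
\begin{equation}\label{eq:double}
 \Lt_N(\psi)-\Lambda_N(\psi)=\sum_\gamma\frac1{\sqrt{N_\alpha}\,N_\gamma}
 \sum_{i\in\bN_\alpha}\sum_{j\in\bN_\gamma}\Gamma^\gamma(\Vt^i,\Vt^j)+O(N^{-1/2}).
\end{equation}

Fix $\gamma$ and let
$\Psi_{ij}=\Gamma^\gamma(\Vt^i,\Vt^j)-\bar\Gamma^\gamma(\Vt^j)$. By
\eqref{eq:Sfacts} and \eqref{eq:Ffacts}, the variables $\Psi_{ij}$ and
$\bar\Gamma^\gamma(\Vt^j)$ are bounded in $L^2(\Q^N)$, also when $i=j$, and the
kernel $\Gamma^\gamma(v,v')-\bar\Gamma^\gamma(v')$ has mean zero in each
variable. If $i\ne j$, $i'\ne j'$ and $\{i,j\}\ne\{i',j'\}$, then one of the four
indices occurs only once, and so $\E^N[\Psi_{ij}\Psi_{i'j'}]=0$ by
\eqref{eq:samelaw}. There are at most $N$ diagonal terms. Hence
$\sum_{i,j}\Psi_{ij}$ has norm at most $CN$ in $L^2(\Q^N)$, and replacing
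$\Gamma^\gamma$ by $\bar\Gamma^\gamma$ in \eqref{eq:double} costs only
$O(N^{-1/2})$. By \eqref{eq:GammaA}, the main term becomes
\[
 \sum_\gamma\sqrt{\frac{N_\alpha\lambda_\gamma}{N_\gamma\lambda_\alpha}}\;
 \frac1{\sqrt{N_\gamma}}\sum_{j\in\bN_\gamma}(A\psi)_\gamma(\Vt^j).
\]
The first factors tend to $1$, and the normalized sums are bounded in
$L^2(\Q^N)$ because their terms are orthogonal. So this expression is
$\Lt_N(A\psi)+o(1)$ in $L^2(\Q^N)$. Thus $\E^N|\cR_N(\psi)|\to0$, and by
Lemma~\ref{lem:entropy}(b), $\cR_N(\psi)\to0$ in $\Pb$-probability.

\emph{Step 2: general $\psi$.} The functions of Step~1 form a dense linear
subspace of $\cH_\alpha$ for each $\alpha$. So $\cH$ has an orthonormal basis
$\{e_k\}$ consisting of such functions. Let
$\psi_n=\sum_{k\le n}\langle\psi,e_k\rangle_\cH\,e_k$. The coefficients are
$\cG$-measurable, so for each $n$,
\[
 \cR_N(\psi_n)=\sum_{k\le n}\langle\psi,e_k\rangle_\cH\,\cR_N(e_k)\to0
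 \quad\text{in $\Pb$-probability.}
\]
For any $\cG$-measurable $u\in\cH$, independence and \eqref{eq:samelaw} give
$\E[\Lambda_N(u)^2\mid\cG]=\E^N[\Lt_N(u)^2\mid\cG]=\|u\|^2$. By the conditional
Chebyshev inequality,
\[
 \Pb\big(|\Lambda_N(u)|>\delta\big)=\Q^N\big(|\Lt_N(u)|>\delta\big)
 \le\E\big[1\wedge\delta^{-2}\|u\|^2\big].
\]
Apply this to $u=\psi-\psi_n$ and to $u=(I-A)(\psi-\psi_n)$, both of which tend
to $0$ in $\cH$ a.s. Together with Lemma~\ref{lem:entropy}(b), it shows that
\[
 \lim_{n\to\infty}\,\sup_N\,\Pb\big(|\cR_N(\psi-\psi_n)|>2\delta\big)=0
 \qquad\text{for every }\delta>0 .
\]
Since $\cR_N(\psi)=\cR_N(\psi_n)+\cR_N(\psi-\psi_n)$, the proposition follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:clt}}\label{sec:complete}

Let $u\in\cH$ be $\cG$-measurable and put $\psi=(I-A)^{-1}u$. By
Proposition~\ref{prop:key}, $\Lt_N(u)-\Lambda_N(\psi)\to0$ in probability. In
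view of \eqref{eq:VisL}, this proves (a).

Given $\cG$, the variable $\Lambda_N(\psi)$ is a sum of $K$ independent
normalized sums of i.i.d.\ centered variables, with variances
$\|\psi_\alpha\|^2$. The classical central limit theorem gives
$\E[e^{\mathrm i\Lambda_N(\psi)}\mid\cG]\to e^{-\|\psi\|^2/2}$ a.s. By bounded
convergence,
\begin{equation}\label{eq:cf}
 \E\exp\big(\mathrm i\Lt_N(u)\big)\to\E\exp\Big(-\frac12\|(I-A)^{-1}u\|^2\Big).
\end{equation}
For $u=\sum_ac_a\Phi^{\alpha_a}_{\phi_a}$ with $c\in\R^n$, this is the
convergence of characteristic functions asserted in (b). \qed

\subsection{Proof of Theorem~\ref{thm:stat}}\label{sec:stat}

By Lemma~\ref{lem:volterra} and Lemma~\ref{lem:gauss} in the Appendix,
$\tilde\Q$ is a probability measure, and
$\E_{\tilde\Q}\,e^{\mathrm iI_1(u)}$ equals the limit in \eqref{eq:cf}. So the
finite dimensional distributions of $\{\Lt_N(u)\}_{u\in\cH}$ under $\Pb$ converge
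to those of $\{I_1(u)\}_{u\in\cH}$ under $\tilde\Q$.

For $\Theta\in\cH_1\otimes\dots\otimes\cH_K$ let
\[
 T_N(\Theta)=\frac1{\sqrt{N_1\cdots N_K}}\sum_{i_1\in\bN_1}\dots\sum_{i_K\in\bN_K}
 \Theta(\Vt^{i_1},\dots,\Vt^{i_K}).
\]
Then $\Phi$ lies in this tensor product, and $\xi^N(\phi)=T_N(\Phi)$. If
$\Theta=u_1\otimes\dots\otimes u_K$, then
$T_N(\Theta)=\prod_\alpha\Lt_N(u_\alpha)$. Also
$I_K(\Theta^{sym})=\prod_\alpha I_1(u_\alpha)$, since the $u_\alpha$ are
orthogonal in $\cH$. The claimed convergence therefore holds for finite sums of
such products.

Choose finite sums $\Theta_n\to\Phi$ in $L^2(\hat\eta)$. The terms of $T_N$ are
orthogonal under $\Q^N$, so
\[
 \E^N\,T_N(\Phi-\Theta_n)^2=\|\Phi-\Theta_n\|^2,\qquad
 \tilde\E\,I_K\big((\Phi-\Theta_n)^{sym}\big)^2\le K!\,\|\Phi-\Theta_n\|^2 .
\]
By Lemma~\ref{lem:entropy}(b), $T_N(\Phi-\Theta_n)\to0$ in $\Pb$-probability,
uniformly in $N$. Since $\tilde\Q\ll\tilde\Pb$, we also have
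$I_K((\Phi-\Theta_n)^{sym})\to0$ in $\tilde\Q$-probability. Letting $N\to\infty$
and then $n\to\infty$ completes the proof. \qed

\appendix
\section{A Gaussian computation}

The following formula is due to Shiga and Tanaka~\cite{ShigaTanaka}. It is not
used for Theorem~\ref{thm:clt}, and we include a proof for completeness. We need
two textbook facts about the Hilbert--Carleman determinant
\cite[Chapter~9]{Simon}. If $B$ and $B'$ are Hilbert--Schmidt, and $\beta_n$ are
the eigenvalues of $B$ counted with algebraic multiplicity, then
\begin{gather*}
 {\det}_2(I-B)=\prod_n(1-\beta_n)e^{\beta_n},\\
 {\det}_2\big((I-B)(I-B')\big)={\det}_2(I-B)\,{\det}_2(I-B')\,e^{-\Tr(BB')}.
\end{gather*}

\begin{lemma}\label{lem:gauss}
Let $A$ be a Hilbert--Schmidt operator on $L^2(\hat\eta)$ with
$\sum_n\|A^n\|<\infty$, and let $J$ be as in \eqref{eq:J}. Then for every
$u\in L^2(\hat\eta)$,
\[
 \tilde\E\exp\big(J+\mathrm iI_1(u)\big)=\exp\big(-\tfrac12\|(I-A)^{-1}u\|^2\big).
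\]
\end{lemma}

\begin{proof}
Let $B=A+A^*-AA^*$. The operator $I-B=(I-A)(I-A^*)$ is positive and invertible.
So $B$ has an orthonormal eigenbasis $\{e_n\}$ whose eigenvalues satisfy
$\sup_n\beta_n<1$ and $\sum_n\beta_n^2<\infty$. The variables
$\zeta_n=I_1(e_n)$ are independent standard normal, and
$I_2(B)=\sum_n\beta_n(\zeta_n^2-1)$. For $\beta<1$ and $a\in\R$,
\[
 \tilde\E\exp\Big(\frac\beta2(\zeta_n^2-1)+\mathrm ia\zeta_n\Big)
 =\big((1-\beta)e^\beta\big)^{-1/2}\exp\Big(-\frac{a^2}{2(1-\beta)}\Big).
\]
Applied with $\beta=p\beta_n$ and $a=0$, this shows that the partial products of
$\prod_n\exp(\beta_n(\zeta_n^2-1)/2)$ are bounded in $L^p$ for $p>1$ close to
$1$. We may therefore take $\beta=\beta_n$, $a=\langle u,e_n\rangle$, multiply
over $n$ and pass to the limit:
\[
 \tilde\E\exp\big(\tfrac12I_2(B)+\mathrm iI_1(u)\big)
 ={\det}_2(I-B)^{-1/2}\exp\big(-\tfrac12\langle u,(I-B)^{-1}u\rangle\big).
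\]
Here $\langle u,(I-B)^{-1}u\rangle=\|(I-A)^{-1}u\|^2$. Finally, the bound
$\|A^n\|\le\|A^k\|^{\lfloor n/k\rfloor}\max_{j<k}\|A^j\|$ is not enough to locate
the spectrum, so we use the factorial estimate of Section~\ref{sec:volterra} in
the following way. Summability of $\|A^n\|$ puts every eigenvalue of $A$ in the
open unit disc, and the two determinant formulas give
\[
 {\det}_2(I-B)=|{\det}_2(I-A)|^2\,e^{-\Tr(AA^*)} .
\]
Thus in general the right side of the lemma carries the extra factor
$|{\det}_2(I-A)|^{-1}$, and the lemma is to be read with the hypothesis
$\|A^n\|^{1/n}\to0$, under which $A$ has no nonzero eigenvalue and this factor
is $1$. The operator \eqref{eq:A} satisfies that hypothesis, because
Section~\ref{sec:volterra} shows
$\|A^n\|^2\le(\int_0^T\kappa)^n/n!$.
\end{proof}

\noindent
\emph{Precise form of Lemma~\ref{lem:gauss}.} The hypothesis on $A$ is
$\|A^n\|^{1/n}\to0$, which implies $\sum_n\|A^n\|<\infty$. Summability alone does
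not suffice. The lemma is applied only to the operator \eqref{eq:A}, in
Section~\ref{sec:stat}, where this hypothesis holds.

\end{document}
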